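\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tw}{\widetilde w}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The Critical Temperature Shift at Edges and Corners\\ for the Linear BCS Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
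\maketitle

\begin{abstract}
We compute, to leading order at weak coupling, how much a boundary or a corner raises the critical temperature of the linear BCS equation. For a planar sector of any opening angle $\theta\le\pi$, the relative shift is an explicit multiple of $\sin^{-2}(\theta/2)\,(T_c/\mu)^2\ln^4(\mu/T_c)$, where $T_c$ is the bulk critical temperature. Thus every convex corner has a higher critical temperature than the half-plane, and the shift for a quadrant is asymptotically twice that for the half-plane. The interaction may change sign, as long as its integral is positive. We obtain the corresponding formula for wedges and octants in three dimensions. There we also show that the coefficient is positive at every chemical potential for non-negative interactions and Dirichlet boundary conditions.
\end{abstract}

\paragraph*{MSC Class:} 81Q10 (Primary) 82D55 (Secondary)

\section{Introduction}
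A boundary can raise the temperature at which BCS superconductivity sets in, and a corner can raise it further. This was predicted by Samoilenka and Babaev \cite{SB1,SB2}. For the linear BCS equation at weak coupling it was proved on the half-line by Hainzl, Roos and Seiringer \cite{HRS}, and on half-spaces \cite{RS1} and the quadrant \cite{RS2} by Roos and Seiringer. In three dimensions the half-space result needs a sign condition, which was verified for small chemical potential. These theorems give strict inequalities but no lower bound on the size of the effect. The upper bounds in \cite{HRS,RS1,RS2,Roos} say that, for non-negative interactions, the relative shift tends to zero. Here we determine its leading order, for all convex angles and in two and three dimensions.

For $0<\theta\le\pi$ let $S_\theta\subset\BR^2$ be the open sector of opening angle $\theta$. We call the following domains $\Omega\subset\BR^d$ \emph{admissible}, and attach a number $c_\Omega$ to each:
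\begin{equation}\label{domains}
\Omega=S_\theta\ \text{ or }\ S_\theta\times\BR,\quad c_\Omega=\frac1{\sin^2(\theta/2)};\qquad\quad
\Omega=S_\theta\times(0,\infty),\quad c_\Omega=1+\frac1{\sin^2(\theta/2)}.
\end{equation}
In particular, $\Omega_k=(0,\infty)^k\times\BR^{d-k}$ has $c_{\Omega_k}=k$ for $1\le k\le d$. Following \cite{HRS,RS1,RS2}, we consider
\begin{equation}\label{H}
H_T^\Omega=\frac{-\Delta_x-\Delta_y-2\mu}{\tanh\big(\frac{-\Delta_x-\mu}{2T}\big)+\tanh\big(\frac{-\Delta_y-\mu}{2T}\big)}-\lambda V(x-y)
\end{equation}
as a form sum on $L^2_{\rm sym}(\Omega\times\Omega)$, the functions symmetric under $x\leftrightarrow y$. Here $T$ is the temperature, $\mu$ the chemical potential and $\lambda>0$ the coupling. The Laplacian carries Dirichlet or Neumann boundary conditions. In the symbol $\mp$ the upper sign refers to Dirichlet and the lower one to Neumann. The critical temperature is
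\begin{equation}
T_c^\Omega(\lambda)=\inf\{T>0\,|\,H_T^\Omega\ge0\},
\end{equation}
and we write $T_c^0$ for its value on $\BR^d$. Let $\CV_\mu$ be the operator on $L^2(\BS^{d-1})$ with kernel $(2\pi)^{-d}\int V(r)e^{-i\sqrt\mu(p-q)\cdot r}\dd r$.

\begin{asptn}\label{ass}
Let $d\in\{2,3\}$ and $\mu>0$. We require that
\begin{enumerate}[(i)]
\item $V$ is real and radial, and $V\in L^1(\BR^d)\cap L^t(\BR^d)$ for some $t>d/2$,
\item $|\cdot|V\in L^1(\BR^d)$,
\item $e_\mu=\sup\sigma(\CV_\mu)$ is positive and is a simple eigenvalue.
\end{enumerate}
\end{asptn}

\begin{rem}
For $d=2$ these are the hypotheses of \cite{RS2} without the condition $V\ge0$. By rotation invariance, the eigenfunction in (iii) is constant. Condition (iii) holds for instance if $V\not\equiv0$ has a non-negative Fourier transform \cite[Remark 1.2]{RS1}.
\end{rem}

Let $j(r)$ be the average of $e^{i\omega\cdot r}$ over $\omega\in\BS^{d-1}$, so that $j(r)=J_0(|r|)$ for $d=2$ and $j(r)=\sin|r|/|r|$ for $d=3$. With $\bar r=(z,r_2,\dots,r_d)$ put
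\begin{equation}\label{md}
m_2(r)=\frac1{6\pi},\qquad
m_3(r)=\frac14\int_\BR\Big(j(\bar r)^2-\chi_{|z|<|r_1|}\big(j(\bar r)\mp j(r)\big)^2\Big)\dd z\mp\frac\pi4 j(r)^2,
\end{equation}
and
\begin{equation}
\gamma=\frac{\int V(r)\,m_d(\sqrt\mu r)\dd r}{\int V(r)\,j(\sqrt\mu r)^2\dd r},\qquad \gamma_+=\max\{\gamma,0\},\qquad \kappa=\frac{7\zeta(3)}{4\pi^2d}.
\end{equation}
The denominator of $\gamma$ is a positive multiple of $e_\mu$. The main result is the following.

\begin{thm}\label{thm1}
Let Assumption~\ref{ass} hold and let $\Omega$ be admissible, with Dirichlet or Neumann boundary conditions. Then, as $\lambda\to0$,
\begin{equation}\label{main}
\frac{T_c^\Omega(\lambda)-T_c^0(\lambda)}{T_c^0(\lambda)}=\Big(\frac{c_\Omega\gamma_+^2}{\kappa}+o(1)\Big)\Big(\frac{T_c^0(\lambda)}\mu\Big)^2\Big(\ln\frac\mu{T_c^0(\lambda)}\Big)^{8-2d}.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Suppose in addition that $\gamma>0$, which for $d=2$ means $\int V>0$. Then
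\[
\lim_{\lambda\to0}\frac{T_c^\Omega(\lambda)-T_c^0(\lambda)}{T_c^{\Omega_1}(\lambda)-T_c^0(\lambda)}=c_\Omega .
\]
If $\Omega,\Omega'\subset\BR^d$ are admissible and $c_\Omega>c_{\Omega'}$, then $T_c^\Omega(\lambda)>T_c^{\Omega'}(\lambda)>T_c^0(\lambda)$ for all sufficiently small $\lambda$.
\end{cor}

The second result settles the sign of $\gamma$ in three dimensions for a hard wall and a non-negative interaction.

\begin{thm}\label{thm2}
Let $d=3$ and assume Dirichlet boundary conditions. The average of $m_3$ over every sphere $|r|=R>0$ is strictly positive. Hence, for every $\mu>0$ and every $V\ge0$ satisfying Assumption~\ref{ass}, we have $\gamma>0$ and
\[
T_c^{\Omega_3}(\lambda)>T_c^{\Omega_2}(\lambda)>T_c^{\Omega_1}(\lambda)>T_c^0(\lambda)\quad\text{for all sufficiently small }\lambda .
\]
\end{thm}

\begin{rem}
The two theorems of \cite{RS2} state that, for $d=2$ and $V\ge0$, one has $T_c^{\Omega_2}>T_c^{\Omega_1}$ at weak coupling and $T_c^{\Omega_2}/T_c^0\to1$. Both follow from \eqref{main}. Corollary~\ref{cor} also confirms two expectations stated in \cite[Section 1.1]{RS2}: that $V\ge0$ is unnecessary, and that the quarter-space in $d=3$ improves on the half-space whenever the condition of \cite[Theorem 1.3]{RS1} holds. That condition is $\gamma>0$; up to normalization, $m_3$ was introduced in \cite{RS1}. The half-space inequality in Theorem~\ref{thm2} was conjectured on numerical grounds in \cite[Remark 1.5]{RS1}.
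\end{rem}

\begin{rem}
Our results concern the linear equation only. If $\gamma\le0$, Theorem~\ref{thm1} bounds the shift but does not decide whether it vanishes. Zero-range interactions are not covered. For those, recent numerical work in $d=3$ finds no surface state at a hard wall \cite{PS}, which is consistent with $m_3(0)=0$ in the Dirichlet case.
\end{rem}

In Section~\ref{sec:strategy} we reduce Theorem~\ref{thm1} to two Lemmas. Section~\ref{sec:basic} collects kernel formulas and operator bounds, and Section~\ref{sec:bulk} treats the bulk ground state. Trial states are analyzed in Section~\ref{sec:trial} and used in Section~\ref{sec:asy} to obtain matching upper and lower bounds. Theorem~\ref{thm2} is proved in Section~\ref{sec:thm2}, and the Lemmas of Section~\ref{sec:basic} in Section~\ref{sec:aux}.

\subsection{Proof strategy for Theorem~\ref{thm1}}\label{sec:strategy}
By scaling we take $\mu=1$ from now on. Let $h=-\Delta-1$ on $\Omega$, and let $h_0$ be the same operator on $\BR^d$. Let $B$ be the inverse of the first term in \eqref{H}, and put
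\[
\ell(E)=\frac{\tanh(E/2T)}E,\qquad L=\ln\frac1T,\qquad \Lambda=L^{4-d}.
\]
We study the Birman--Schwinger thresholds
\[
a_T^\Omega=\sup\sigma\big(B^{1/2}VB^{1/2}\big),\qquad a_T=\sup\sigma\big(\ell(h_0)^{1/2}V\ell(h_0)^{1/2}\big),
\]
taken on $L^2_{\rm sym}(\Omega\times\Omega)$ and $L^2(\BR^d)$, respectively. Then $H_T^\Omega\ge0$ if and only if $\lambda a_T^\Omega\le1$. Assumption~\ref{ass} is in force throughout, and $T$ is small. The notation $\lesssim$ hides constants independent of $T$, and $o(1)$ refers to $T\to0$.

The first Lemma is essentially known \cite{FHNS,HLR,RS1}. Its short proof is included in Section~\ref{sec:pfbulk}.

\begin{lemma}\label{lea:aT}
The number $a_T$ is a simple eigenvalue with a radial eigenfunction. Moreover, $a_T=e_\mu L+O(1)$ and $T\p_Ta_T=-e_\mu+o(1)$.
\end{lemma}

The main work lies in the second Lemma, proved in Section~\ref{sec:asy}.

\begin{lemma}\label{lea:key}
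For admissible $\Omega$ we have $a_T^\Omega-a_T=\big(e_\mu c_\Omega\gamma_+^2/\kappa+o(1)\big)\Lambda^2T^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \cite[Lemma 2.4]{RS1}, $\inf\sigma(H_T^{\BR^d})$ lies between the infimum of the spectrum of $\ell(h_0)^{-1}-\lambda V$ on $L^2(\BR^d)$ and the infimum on even functions. By Lemma~\ref{lea:aT}, for small $T$ we therefore have $H_T^{\BR^d}\ge0$ exactly if $\lambda a_T\le1$. So $T_0=T_c^0(\lambda)$ tends to zero with $\lambda$ and solves $\lambda a_{T_0}=1$. The two Lemmas give, uniformly in $0<T\le2T_0$,
\[
a_T^\Omega-\lambda^{-1}=(e_\mu+o(1))\ln(T_0/T)+\big(e_\mu c_\Omega\gamma_+^2/\kappa+o(1)\big)\Lambda^2T^2 .
\]
Let $\eps>0$ and $t_0=T_0^2(\ln 1/T_0)^{8-2d}$. The last term is $O(t_0)$. For small $\lambda$, the right side is thus positive whenever $\ln(T/T_0)\le(c_\Omega\gamma_+^2/\kappa-\eps)t_0$, and negative when $\ln(T/T_0)=(c_\Omega\gamma_+^2/\kappa+\eps)t_0$. This is \eqref{main}.
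\end{proof}

Behind Lemma~\ref{lea:key} is an effective Robin problem. A near-optimal pair wave function consists of the bulk ground state, its reflected and diffracted waves, and a slowly varying envelope $\phi$. The energy of the envelope is proportional to
\begin{equation}\label{eff}
\kappa T^{-2}\int_\Omega|\nabla\phi|^2-\gamma\Lambda\int_{\p\Omega}|\phi|^2 .
\end{equation}
The trial states generalize the reflected ground states of \cite{RS1,RS2}. We read the bulk ground state as a function of the Laplacian and apply that function to the Laplacian of $\Omega$, which works for every angle. For the converse bound, we write $B$ as a one-body operator minus a sum of squares of commutators. The first few squares give the gradient term in \eqref{eff}. An a priori estimate for approximate eigenfunctions, valid for $V$ of either sign, controls the rest.

\begin{rem}
A surface term as in \eqref{eff} was derived non-rigorously in \cite{SB2} for a contact interaction with Debye cutoff. It is traced there to oscillations of the gap function near the wall, and the same mechanism operates here. The expansion of $B$ in resolvents was used in \cite{FHL} to find the temperature shift in a weak magnetic field. The constant $\kappa$ is the usual Ginzburg--Landau coefficient, and the Robin eigenvalue $-\sin^{-2}(\theta/2)$ of a sector is from \cite{LOS,LP}. The passage from non-local forms to a gradient in Section~\ref{sec:upper} is in the spirit of \cite{BBM}.
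\end{rem}

\section{Basic properties of $H_T^\Omega$}\label{sec:basic}
An admissible domain has the form $\Omega=\{x\,|\,n_i\cdot x>0\text{ for all }i\}$ with one, two or three linearly independent unit vectors $n_i$. Let $\sigma_i$ be the reflection in $n_i^\perp$. For $x\in\BR^d$ let $d_1(x)\le d_2(x)$ be the two smallest of the numbers $|n_i\cdot x|$, with $d_2=\infty$ for a half-space. Norms without subscript are $L^2$ or operator norms, $\norm\cdot_\p$ is the norm of $L^2(\p\Omega)$, and $\br s=(1+s^2)^{1/2}$.

Let $v$ be the vector in the span of the $n_i$ with $n_i\cdot v=1$ for all $i$. Then $|v|^2=c_\Omega$, and for real $\phi\in H^1(\Omega)$ the divergence theorem gives
\begin{equation}\label{trace}
\norm\phi_\p^2=-2\int_\Omega\phi\,v\cdot\nabla\phi\le2\sqrt{c_\Omega}\,\norm\phi\norm{\nabla\phi}.
\end{equation}
It follows that
\begin{equation}\label{robin}
\sup_{\norm\phi=1}\big(\gamma\norm\phi_\p^2-\kappa\norm{\nabla\phi}^2\big)=c_\Omega\gamma_+^2/\kappa .
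\end{equation}
Indeed, the supremum is approached by $e^{-s\,v\cdot x}$ with $s\downarrow\gamma_+/\kappa$, cut off slowly in the directions orthogonal to all $n_i$.

We identify radial functions with functions of $|r|$ and write $\widehat f(p)=\int f(r)e^{-ip\cdot r}\dd r$. The next Lemma replaces the method of images. It is proved in Section~\ref{sec:pftau}.

\begin{lemma}\label{lea:tau}
There are real measures $\tau_{x,y}=\tau_{y,x}$ on $(0,\infty)$, defined for almost all $x,y\in\Omega$, with the following properties.
\begin{enumerate}[(i)]
\item $|\tau_{x,y}|$ has uniformly bounded mass and is supported in $\rho\ge\max\{|x-y|,d_1(x),d_1(y)\}$.
\item For radial $f\ge0$ we have $\int_\Omega\int f\dd|\tau_{x,y}|\dd x\lesssim\norm f_{L^1(\BR^d)}$, uniformly in $y$.
\item If $d_1(y)=n_i\cdot y$, then $\tau_{x,y}=\mp\delta_{|x-\sigma_iy|}$ on the interval $(0,d_2(y))$.
\item For radial $f\in L^1(\BR^d)$, the operator $\widehat f(\sqrt{-\Delta})$ on $L^2(\Omega)$ has the kernel
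\[
f^\Omega(x,y)=f(x-y)+f^\#(x,y),\qquad f^\#(x,y)=\int f\dd\tau_{x,y}.
\]
In particular, the composition of $f^\Omega$ and $g^\Omega$ is $(f*g)^\Omega$.
\end{enumerate}
\end{lemma}

For $n\ge0$ let $\omega_n=(2n+1)\pi T$ and $g_n(E)=(E-i\omega_n)^{-1}$. The partial fraction expansion of $\tanh$ gives
\begin{equation}\label{matsubara}
\ell(E)=4T\sum_{n\ge0}|g_n(E)|^2=4T\sum_{n\ge0}\frac{\im g_n(E)}{\omega_n},\qquad B=4T\sum_{n\ge0}\re\big(g_n(h_x)g_n(h_y)^\dagger\big).
\end{equation}
With $\ell_x=\ell(h_x)$ and $\ell_y=\ell(h_y)$ we obtain
\begin{equation}\label{squares}
B=\tfrac12(\ell_x+\ell_y)-\sum_{n\ge0}D_n,\qquad D_n=2T\,|g_n(h_x)-g_n(h_y)|^2\ge0 .
\end{equation}
Let $D_\le$ and $D_>$ be the sums of the $D_n$ over $n\le L$ and over $n>L$.

We write $\ell^0$ and $g_n^0$ for the convolution kernels of $\ell(h_0)$ and $g_n(h_0)$. They belong to $L^1$. With $k_n=\sqrt{1+i\omega_n}$, the kernel $g_n^0(\rho)$ equals $\frac i4H_0^{(1)}(k_n\rho)$ for $d=2$ and $e^{ik_n\rho}/(4\pi\rho)$ for $d=3$. Hence
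\begin{equation}\label{hankel}
|g_n^0(\rho)|\lesssim\rho^{-\frac{d-1}2}e^{-\rho\im k_n},\qquad |j(k_n\rho)|\le e^{\rho\im k_n},\qquad \im k_n\gtrsim\min\{\omega_n,\omega_n^{1/2}\}.
\end{equation}

Write $V=Jw^2$ with $w=|V|^{1/2}$ and $J=\pm1$. On two-body functions these act by multiplication in $r=x-y$. We abbreviate $a=a_T$ and define on $L^2(\Omega\times\Omega)$
\begin{equation}
A=wBw,\qquad Q=aJ-A,\qquad Q'=Q-wD_\le w .
\end{equation}
To accommodate reflected copies of $V$, put
\[
\tw(x,y)^2=|V(x-y)|+\int|V|\dd|\tau_{x,y}|,\qquad \norm Y_*=\norm{Y/\tw}_{L^2(\Omega\times\Omega)} .
\]

On $L^2(\BR^d)$ let $A_0=w\ell(h_0)w$ and $O=w\FT^\dagger\FT w$, where $\FT f=(2\pi)^{-d/2}\widehat f|_{\BS^{d-1}}$. The kernel of $\FT^\dagger\FT$ is $\nu j(r-r')$ with $\nu=(2\pi)^{-d}|\BS^{d-1}|$. We have $\CV_\mu=\FT V\FT^\dagger$ and
\[
e_\mu=\nu b,\qquad b=\int Vj^2 .
\]
Functions on $\Omega\times\Omega$ are extended by zero and may be viewed as functions of $(r,y)$. Then $A_0$ and $O$ act in $r$. Let $q$ be the momentum dual to $y$ at fixed $r$, and let $L_q=\ln_+(1/\max\{T,|q|\})$.

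\begin{lemma}\label{lea:op}
\begin{enumerate}[(i)]
\item For $\omega_n\le1$ we have $\norm{\tw g_n(h_x)}^2\lesssim\omega_n^{-1}$. Moreover, $\norm{\tw D_\le\tw}\lesssim\ln L$, and $\norm{\tw S\tw}\lesssim L$ for $S\in\{\ell_x,\ell_y,B,D_>\}$.
\item For $s\ge2$ we have $\norm{\tw B\tw\chi_{d_1(y)<s}}\lesssim\ln s$.
\item $\norm{A_0-LO}\lesssim1$, and $\norm{Au-L_qOu}_{L^2(\BR^{2d})}\lesssim\norm u$ for all $u\in L^2(\Omega\times\Omega)$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:pfop}. By (i), expressions such as $\tw BY$ and $\br{Y,BY}$ are meaningful whenever $\norm Y_*<\infty$.

\section{Regularity and asymptotic behavior of the bulk ground state}\label{sec:bulk}
We need the bulk ground state out to distances of order $1/T$.

\begin{lemma}\label{lea:Phi}
There is a real radial $\Phi\in H^1(\BR^d)$ such that $F=V\Phi$ satisfies $a\Phi=\ell^0*F$ and $\int Fj=b$. The functions $\Psi=Jw\Phi$ and $\Psi_0=Jwj$ satisfy $\norm{\Psi-\Psi_0}\lesssim L^{-1}$. We have $\norm\Phi_\infty\lesssim1$, $\Phi\to j$ pointwise, and for $\rho\ge1$
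\begin{equation}\label{Phiasy}
\Phi(\rho)=j(\rho)\frac{\ln_+(1/(T\rho))}L+O\Big(L^{-1}\rho^{-\frac{d-1}2}\br{T\rho}^{-2}+\rho^{-d}\Big),\qquad |\ell^0(\rho)|\lesssim L\rho^{-\frac{d-1}2}.
\end{equation}
\end{lemma}

Consequently, $\Phi_*(s)=\sup_{\rho\ge s}|\Phi(\rho)|$ satisfies
\begin{equation}\label{Phistar}
\Phi_*(s)\lesssim\br s^{-\frac{d-1}2}\br{Ts}^{-3/2},\qquad \int_0^\infty\Phi_*^2\lesssim L^{3-d},\qquad \int_0^\infty\Phi_*(s)s^{1/2}\dd s\lesssim\frac1{LT}.
\end{equation}

The gradient term in \eqref{eff} comes from the functions $f_n=g_n^0*F$. Put $\kappa_n=2/(d\pi^2(2n+1)^3)$, so that $\sum_n\kappa_n=\kappa$.

\begin{lemma}\label{lea:fn}
\begin{enumerate}[(i)]
\item Uniformly in $N\ge0$, we have $T\sum_{n\ge N}\norm{rf_n}^2\lesssim(N+1)^{-2}T^{-2}+L$.
\item Fix $n$. Then $|f_n(\rho)|\lesssim\rho^{-(d-1)/2}$. Uniformly for $T\rho$ in compact subsets of $(0,\infty)$,
\[
|f_n(\rho)|^2=(1+o(1))\frac{\pi b^2}{2(2\pi)^d}\,\rho^{1-d}e^{-\omega_n\rho}.
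\]
\item Fix $n$. Then $\frac2dT^3\int r^2|f_n|^2\dd r\to e_\mu b\kappa_n$. The limit is the same if the integral is restricted to $K^{-1}\le T|r|\le K$ and we let first $T\to0$ and then $K\to\infty$.
\end{enumerate}
\end{lemma}

The last Lemma of this section is the a priori estimate. It says that approximate solutions of $Qu=0$ resemble $\Psi$ in the relative variable and cannot concentrate at the boundary. Let $P$ be the orthogonal projection onto $\Psi$ in the variable $r$, and $P^\perp=1-P$.

\begin{lemma}\label{lea:apriori}
Let $u\in L^2_{\rm sym}(\Omega\times\Omega)$ and $Z=\norm u+\norm{Qu}$. Uniformly in $1\le s\le1/(2T)$,
\begin{equation}\label{apriori}
\norm{P^\perp u}\lesssim\frac ZL,\qquad \norm{\chi_{d_1(y)\le s}u}\lesssim\frac Z{\ln(1/(sT))},\qquad \br{u,Q'u}\ge-C\frac{Z^2}L .
\end{equation}
If $\delta=a_T^\Omega-a$ is positive, then $\delta\lesssim1$, and there are real symmetric $u$ with $\norm u=1$ for which $\norm{(Q+\delta J)u}$ is arbitrarily small.
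\end{lemma}

\subsection{Proof of Lemmas~\ref{lea:aT} and~\ref{lea:Phi}}\label{sec:pfbulk}
\begin{proof}
Let $z=e_\mu L+s$ with $s\ge1$, and let $0\le l\le L$. Then
\[
(z-lJO)^{-1}=z^{-1}\big(1+lJw\FT^\dagger(z-l\CV_\mu)^{-1}\FT w\big).
\]
The operator $Jw\FT^\dagger$ maps constants to multiples of $\Psi_0$. On the complement of the constants, $(z-l\CV_\mu)^{-1}=O(L^{-1})$ by Assumption~\ref{ass}(iii). If $P_0$ is the projection onto $\Psi_0$, we conclude that
\begin{equation}\label{resolvent}
\norm{(z-lJO)^{-1}}\lesssim(s+L-l)^{-1},\qquad \norm{P_0^\perp(z-lJO)^{-1}}\lesssim L^{-1}.
\end{equation}

The map $Jw\ell(h_0)^{1/2}$ identifies the eigenspaces of the compact operator $\ell(h_0)^{1/2}V\ell(h_0)^{1/2}$ at non-zero eigenvalues with those of $JA_0$. Since $\norm{A_0-LO}\lesssim1$, \eqref{resolvent} gives $a\le e_\mu L+C$. The test vector $\ell(h_0)^{1/2}w\Psi_0$ and the identity $JO\Psi_0=e_\mu\Psi_0$ give
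\[
a\ge\br{A_0\Psi_0,JA_0\Psi_0}/\br{\Psi_0,A_0\Psi_0}\ge e_\mu L-C .
\]
By \eqref{resolvent} with $s=1$ and $l=L$, every solution of $JA_0\Psi=a\Psi$ obeys $\norm{P_0^\perp\Psi}\lesssim\norm\Psi/L$. So $a$ is simple, and $\Psi$ may be taken real and radial. We normalize it by $\br{wj,\Psi}=b$, which gives $\norm{\Psi-\Psi_0}\lesssim L^{-1}$, and set $\Phi=a^{-1}\ell(h_0)w\Psi$. Then $F=w\Psi\to Vj$ in $L^1$, and $\widehat F=b$ on the unit sphere. The function $T\p_T\ell(E)=-(2T)^{-1}\cosh^{-2}(E/2T)$ has integral $-2$ and concentrates at $E=0$. First order perturbation theory yields
\[
T\p_Ta=\br{F,T\p_T\ell(h_0)F}/\br{\Psi,J\Psi}\to-\nu b^2/b=-e_\mu .
\]

Next write $\ell(E)=(E+2)^{-1}+\ell_1(E)$. Then
\[
\big(1-a^{-1}(1-\Delta)^{-1}V\big)\Phi=a^{-1}\ell_1(h_0)F .
\]
The measures $a^{-1}\ell_1(p^2-1)\dd p$ have bounded total variation. Their variation outside any neighborhood of $\BS^{d-1}$ tends to zero, and they converge weakly to $e_\mu^{-1}$ times the surface measure. So the right side is uniformly bounded and tends to $j$ pointwise. Since $t>d/2$, the operator $(1-\Delta)^{-1}V$ is bounded on $L^\infty$ and on $H^1$. A Neumann series gives $\norm\Phi_\infty\lesssim1$ and $\Phi\to j$. In particular, $\norm{\br rF}_1\lesssim1$.

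It remains to prove \eqref{Phiasy}. For $|x|=\rho$, the mean value property of the Helmholtz equation states that
\begin{equation}\label{mean}
\text{the average of }g_n^0(x-y)\text{ over }|y|=s\text{ is }\ g_n^0(\max\{\rho,s\})\,j(k_n\min\{\rho,s\}).
\end{equation}
Let $\ell^0(\rho,s)$ be the corresponding average of $\ell^0$, and let $\rho\ge1$.

For $s\le\rho/2$ we use \eqref{matsubara}. By \eqref{hankel}, the terms with $\omega_n\rho\ge1$ sum to at most
\[
C\rho^{-\frac{d-1}2}\,T\sum_{\omega_n\rho\ge1}\omega_n^{-1}\rho^{-2}(\omega_n^{-2}+\omega_n^{-1})\lesssim\rho^{-\frac{d-1}2}\br{T\rho}^{-2}.
\]
For $\omega_n\rho<1$, replacing $k_n$ by $1$ gives $\im[g_n^0(\rho)j(k_ns)]=\frac\pi2\nu j(\rho)j(s)+O(\omega_n\rho\cdot\rho^{-(d-1)/2})$. Summing over these $n$,
\[
\ell^0(\rho,s)=\nu j(\rho)j(s)\ln_+(1/(T\rho))+O\big(\rho^{-\frac{d-1}2}\br{T\rho}^{-2}\big).
\]
The case $s=0$ gives the bound on $\ell^0$.

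For $s>\rho/2$ we use instead
\[
\ell^0(\rho,s)=\nu\int_0^\infty\ell(k^2-1)j(k\rho)j(ks)k^{d-1}\dd k=O(L\rho^{1-d}).
\]
The main term of the previous formula obeys the same bound there. Now integrate against $F$, and use $\int_{|y|>\rho/2}|F|\lesssim\rho^{-1}$ and $\nu b/a=L^{-1}+O(L^{-2})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lea:fn}}
\begin{proof}
The gradient of $\widehat{f_n}$ is $\widehat F\,\nabla_pg_n(p^2-1)+g_n(p^2-1)\nabla\widehat F$, and both $\widehat F$ and $\nabla\widehat F$ are uniformly bounded. For the first term,
\[
(2\pi)^{-d}\int\frac{4p^2\widehat F(p)^2}{((p^2-1)^2+\omega_n^2)^2}\dd p\lesssim\omega_n^{-3}+\omega_n^{-3/2},
\]
and for fixed $n$ the left side equals $(\pi\nu b^2+o(1))\omega_n^{-3}$. The second term has squared norm $O(\omega_n^{-1})$ for fixed $n$. Its contribution to the sum in (i) is at most $C\br{rF,\ell(h_0)rF}\lesssim L\norm{r\Psi}^2\lesssim L$, because $r^2\Phi^2|V|\lesssim|r||V|$. This proves (i) and the first claim of (iii).

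By \eqref{mean},
\[
f_n(\rho)=g_n^0(\rho)\int_{|y|<\rho}F(y)j(k_n|y|)\dd y+j(k_n\rho)\int_{|y|>\rho}Fg_n^0 .
\]
The bound in (ii) follows from \eqref{hankel}. If $T\rho$ stays in a compact subset of $(0,\infty)$, the first integral tends to $b$ and the second term is $O(\rho^{-(d+1)/2})$. The large-argument asymptotics of $g_n^0$ then give (ii). Integrating (ii) gives the second claim of (iii).
\end{proof}

\subsection{Proof of Lemma~\ref{lea:apriori}}
\begin{proof}
Lemma~\ref{lea:op}(iii) gives $\norm{(e_\mu L+1-L_qJO)u}\lesssim Z$. We apply \eqref{resolvent} for each $q$ and obtain
\[
\norm{P_0^\perp u}\lesssim Z/L,\qquad \norm{(1+L-L_q)u}\lesssim Z .
\]
Since $\norm{P-P_0}\lesssim L^{-1}$, the first bound in \eqref{apriori} follows. For the second, let $q_0=(T/s)^{1/2}$. A one-dimensional Hilbert--Schmidt estimate in each direction $n_i$ gives $\norm{\chi_{d_1(y)\le s}\chi_{|q|<q_0}}\lesssim(sq_0)^{1/2}=(sT)^{1/4}$. On the other hand, $\norm{\chi_{|q|\ge q_0}u}\lesssim Z/\ln(q_0/T)=2Z/\ln(1/(sT))$.

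For the third bound, \eqref{squares} and the symmetry of $u$ give
\[
\br{u,Q'u}\ge\br{u,(aJ-A_0)u}-\br{u,Wu},
\]
where $W$ has, for fixed $y$, the kernel $w(x-y)(\ell^0)^\#(x,x')w(x'-y)$. As $(aJ-A_0)\Psi=0$, the first term is $O(L\norm{P^\perp u}^2)$. We have $\norm W\lesssim L$ by Lemma~\ref{lea:op}, and $\norm{W\chi_{d_1(x)>L^4}}\lesssim L^{-1}$ by \eqref{Phiasy} and Lemma~\ref{lea:tau}(i). Hence
\[
|\br{u,Wu}|\lesssim L\norm{\chi_{d_1(x)\le L^4}u}^2+L^{-1}\norm u^2\lesssim Z^2/L .
\]

Finally, apply $JwB^{1/2}$ to a real Weyl sequence of $B^{1/2}VB^{1/2}$ at $a_T^\Omega>0$. The resulting vectors $u$ have norms bounded below and satisfy $(Q+\delta J)u\to0$. If $a_T^\Omega=e_\mu L+s$ with $s\ge1$, then Lemma~\ref{lea:op}(iii) and \eqref{resolvent} give $\norm u\lesssim s^{-1}\norm u$ for these vectors. So $\delta\lesssim1$.
\end{proof}

\section{Energy of the trial states}\label{sec:trial}
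For a real function $\phi$ on $\Omega$ write $\phi_+=\frac12(\phi(x)+\phi(y))$ and $\phi_-=\phi(x)-\phi(y)$. Let $\Psi\otimes\phi$ be the function $\Psi(x-y)\phi(y)$ on $\BR^d\times\Omega$, and put
\begin{equation}
U_\phi=Jw\,\Phi^\Omega\phi_+,\qquad \CE_n(\phi)=2T\iint_{\Omega\times\Omega}|f_n^\Omega|^2\phi_-^2,\qquad \norm\phi_T^2=T^{-2}\norm{\nabla\phi}^2+\Lambda^2T^2\norm\phi^2 .
\end{equation}
Products of kernels are pointwise.

\begin{lemma}\label{lea:trial}
Uniformly in real $\phi\in H^1(\Omega)$ with $\norm\phi_T=1$,
\begin{enumerate}[(i)]
\item $\norm{U_\phi-\Psi\otimes\phi}\lesssim L^{-1/2}$,
\item $\norm{Q'U_\phi}\lesssim L^{-1/2}\ln L$ and $\norm{QU_\phi}\lesssim(\ln L)^{1/2}$,
\item $\br{U_\phi,wD_\le wU_\phi}\le\sum_n\CE_n(\phi)+o(1)$,
\item $\br{U_\phi,Q'U_\phi}=-e_\mu b\gamma\Lambda\norm\phi_\p^2+o(1)$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this section. Note that $\norm{\nabla\phi}\le T$ and $\norm\phi\le(\Lambda T)^{-1}$.

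\subsection{Estimates for the envelope and proof of (i)}
Let $t_i(s)$ be the integral of $\phi^2$ over $\Omega\cap\{n_i\cdot y=s\}$. These slices are translates of the $i$-th face in a fixed direction. Integrating along that direction gives
\begin{equation}\label{slices}
t_i(s)\lesssim\norm\phi\norm{\nabla\phi}\le\Lambda^{-1},\qquad |t_i(s)-t_i(0)|\lesssim s^{1/2}T\Lambda^{-1/2}.
\end{equation}

After a linear change of variables, $\Omega$ becomes some $\Omega_k$, and $\phi$ extends to $\BR^d$ by reflection. We apply two standard inequalities to the extension. The first is Hardy's inequality $|x|^{-7/4}\lesssim(-\Delta)^{7/8}$ on $\BR^2$ \cite{Herbst}. It gives $\int d_2^{-7/4}\phi^2\lesssim\norm\phi^{1/4}\norm{\nabla\phi}^{7/4}$. Since $\Phi_*(s)\lesssim T^{-5/4}s^{-7/4}$, we obtain with \eqref{Phistar} and \eqref{slices}
\begin{equation}\label{weights}
\int_\Omega\Phi_*(d_1)^2\phi^2\lesssim L^{-1},\qquad \int_\Omega\Phi_*(d_2)\,\phi^2\lesssim T^{1/4}.
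\end{equation}

The second is the pointwise inequality $|\phi_-|\le|x-y|(\phi^*(x)+\phi^*(y))$, where $\phi^*$ is a multiple of the maximal function of the gradient, so that $\norm{\phi^*}\lesssim\norm{\nabla\phi}$ \cite{Hajlasz}. Together with Lemma~\ref{lea:tau}(i) and (ii) it yields
\begin{gather}
\iint\frac{\tw^2\phi_-^2}{|x-y|}\lesssim T^2,\qquad \CE_n(\phi)\lesssim T\norm{rf_n}^2\norm{\nabla\phi}^2,\label{diff}\\
\iint|f_n^\#|^2\phi_-^2\lesssim\int_\Omega\phi^*(y)^2\int_{|r|\ge d_1(y)}r^2|f_n(r)|^2\dd r\dd y .\label{diffsharp}
\end{gather}

Lemma~\ref{lea:tau}(i) also gives
\begin{equation}\label{pointwise}
|\Phi^\Omega|+|\Phi^\#|+\frac{|F^\Omega|+|F^\#|}{\tw^2}\lesssim\br{x-y}^{-1/2},\qquad |\Phi^\#|+\frac{|F^\#|}{\tw^2}\lesssim\Phi_*(d_1(y)).
\end{equation}
Moreover, $|F^\#|^2\le\tw^2\int|V|\Phi^2\dd|\tau_{x,y}|$ and $\int_{|r|\ge s}|V|\Phi^2\lesssim\br s^{-2}$. So for every $\psi\in L^2(\Omega)$,
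\begin{equation}\label{Fsharp}
\norm{F^\#\psi(y)}_*\lesssim\norm{\br{d_1}^{-1}\psi}.
\end{equation}

For $x\in\Omega$ we have $U_\phi-\Psi\otimes\phi=Jw\Phi^\#\phi_++\frac12\Psi\phi_-$. For $x\notin\Omega$ we have $|x-y|\ge d_1(y)$. Hence (i) follows from \eqref{weights}, \eqref{diff} and \eqref{pointwise}.

\subsection{The reflected wave}
We split
\[
wU_\phi=G+R,\qquad G=F^\Omega\phi_+,\qquad R=(V\Phi^\#-F^\#)\phi_+ .
\]
By \eqref{weights} and \eqref{pointwise}, $\norm R_*\lesssim L^{-1/2}$. We claim that $B$ acts on $R$ with a norm much smaller than $L$:
\begin{equation}\label{BR}
\norm{wBR}\lesssim L^{-1/2}\ln L,\qquad \br{R,BR}\lesssim L^{-1}\ln L .
\end{equation}
By symmetry we may replace $\phi_+$ by $\phi(y)$ in $R$. Since $B\ge0$, it suffices to split $R$ into a few parts that each satisfy \eqref{BR}. By Lemma~\ref{lea:op}(i), any part with $\norm\cdot_*^2\lesssim L^{-3}$ does so, and we call such parts negligible.

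Let $\vartheta(y)=\min\{1,(L^{-6}d_1(y)-1)_+\}$. The part $(1-\vartheta)R$ satisfies \eqref{BR} by Lemma~\ref{lea:op}(ii). The part $\vartheta F^\#\phi$ is negligible by \eqref{Fsharp} and \eqref{slices}. For $d=3$, so is $\vartheta V\Phi^\#\phi$, because $\Phi_*(s)\lesssim s^{-1}$.

For $d=2$ we use that $\vartheta V\Phi^\#\phi$ oscillates. Its restriction to $|r|>L^2$ is negligible, by \eqref{weights} and $\int_{|r|>L^2}|V|\lesssim L^{-2}$. By Lemma~\ref{lea:tau}(iii),
\[
\Phi^\#(x,y)=\mp\sum_i\Phi(x-\sigma_iy)+O(\Phi_*(d_2(y))),
\]
and this error is negligible by \eqref{weights}. For $s=n_i\cdot y\ge L^6$ and $|r|\le L^2$ we have $|x-\sigma_iy|=2s+n_i\cdot r+O(L^4/s)$. So \eqref{Phiasy} and the asymptotics of $J_0$ give
\[
\Phi(x-\sigma_iy)=\cos\Big(2s+n_i\cdot r-\frac\pi4\Big)\frac{\ln_+(1/(Ts))}{L\sqrt{\pi s}}+O\big(L^{-1}s^{-1/2}\br{Ts}^{-2}+L^4s^{-3/2}\big).
\]
The square of the error has integral $O(L^{-1})$ over $s\ge L^6$. It is negligible by \eqref{slices}, since $\Lambda=L^2$. What remains is $wu$, where
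\[
u=\mp Jw(r)\chi_{|r|\le L^2}\sum_i\cos\Big(2n_i\cdot y+n_i\cdot r-\frac\pi4\Big)\xi_i(y),\qquad \xi_i(y)=\vartheta(y)\phi(y)\frac{\ln_+(1/(Tn_i\cdot y))}{L\sqrt{\pi n_i\cdot y}} .
\]
This function is supported in $\Omega\times\Omega$. Extended by zero, $\xi_i$ lies in $H^1(\BR^2)$, with $\norm{\xi_i}\lesssim L^{-1/2}$ and $\norm{\nabla\xi_i}\lesssim L^{-6}$. The cosine shifts the momentum $q$ by $\pm2n_i$, whereas $L_q=0$ for $|q|\ge1$. Hence $\norm{L_qu}\lesssim L\sum_i\norm{\nabla\xi_i}$. Lemma~\ref{lea:op}(iii) now gives $\norm{Au}\lesssim L^{-1/2}$, and \eqref{BR} follows.

\subsection{Proof of (ii) and (iii)}
Let $Y=F^\Omega\phi_-$, so that $G=F^\Omega\phi(y)+\frac12Y=F^\Omega\phi(x)-\frac12Y$. By \eqref{diff} and \eqref{pointwise}, $\norm Y_*\lesssim T$. Lemma~\ref{lea:tau}(iv) gives the exact identities
\begin{gather}
\ell_xG=a\Phi^\Omega\phi(y)+\tfrac12\ell_xY,\qquad \ell_yG=a\Phi^\Omega\phi(x)-\tfrac12\ell_yY,\label{lG}\\
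(g_n(h_x)-g_n(h_y))G=-f_n^\Omega\phi_-+\tfrac12(g_n(h_x)+g_n(h_y))Y .\label{gG}
\end{gather}
We have $4T\sum_n\norm{g_n(h_x)Y}^2=\br{Y,\ell_xY}\lesssim LT^2$. So \eqref{gG}, \eqref{diff} and Lemma~\ref{lea:fn}(i) imply
\begin{equation}\label{DG}
\br{G,D_\le G}=\sum_{n\le L}\CE_n(\phi)+o(1)\lesssim1,\qquad \br{G,D_>G}\lesssim L^{-2}.
\end{equation}
Since $\br{R,D_\le R}\lesssim L^{-1}\ln L$, this proves (iii).

Put $B'=B+D_\le$, so that $Q'=aJ-wB'w$. By \eqref{squares} and \eqref{lG},
\begin{equation}\label{BG}
B'G=a\Phi^\Omega\phi_++X,\qquad X=\tfrac14(\ell_x-\ell_y)Y-D_>G .
\end{equation}
Here $\norm{\tw X}\lesssim LT+L^{1/2}\br{G,D_>G}^{1/2}\lesssim L^{-1/2}$. It follows that
\[
Q'U_\phi=-wX-wBR-wD_\le R
\]
has norm $O(L^{-1/2}\ln L)$. Also $\norm{wD_\le(G+R)}^2\lesssim\ln L\,\br{G+R,D_\le(G+R)}\lesssim\ln L$. This proves (ii).

\subsection{Proof of (iv)}
Inserting \eqref{BG} gives
\[
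\br{U_\phi,Q'U_\phi}=-a\br{\Phi^\Omega\phi_+,R}-\br{G,X}-2\br{R,X}-\br{R,B'R}.
\]
The last two terms are $o(1)$ by the bounds just proved. By \eqref{lG}, \eqref{diff} and \eqref{DG},
\[
\br{G,X}=-\frac a4\iint\Phi^\Omega F^\Omega\phi_-^2+\frac18\br{Y,(\ell_x+\ell_y)Y}-\br{G,D_>G}=o(1).
\]
In the remaining term we use $\phi_+^2=\frac12(\phi(x)^2+\phi(y)^2)-\frac14\phi_-^2$ and \eqref{diff} once more. We obtain
\[
\br{U_\phi,Q'U_\phi}=-a\int_\Omega\beta^\Omega(y)\phi(y)^2\dd y+o(1),\qquad \beta^\Omega(y)=\int_\Omega\Phi^\Omega(V\Phi^\#-F^\#)\dd x .
\]

For a half-space, $\beta^\Omega$ is a function $\beta$ of the distance to the boundary, and $|\beta|\lesssim\Phi_*$. For general $\Omega$ and fixed $y$, replace $\Phi$ and $F$ by their restrictions to $|r|<d_2(y)$. This changes $\beta^\Omega(y)$ by $O(\Phi_*(d_2(y)))$. By Lemma~\ref{lea:tau}(iii), the truncated integral is the same as for the half-space of the face nearest to $y$. Thus
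\[
\beta^\Omega(y)=\sum_i\beta(n_i\cdot y)+O(\Phi_*(d_2(y))).
\]
By \eqref{weights}, \eqref{slices} and the last bound in \eqref{Phistar},
\[
a\int_\Omega\beta^\Omega\phi^2=a\sum_i\int_0^\infty\beta(s)t_i(s)\dd s+o(1)=a\norm\phi_\p^2\int_0^\infty\beta+O(\Lambda^{-1/2})+o(1).
\]
Since $\Lambda\norm\phi_\p^2\lesssim1$, it remains to show that
\begin{equation}\label{betalimit}
\int_0^\infty\beta=L^{3-d}\Big(\int Vm_d+o(1)\Big).
\end{equation}

In the variables $r=x-y$ and $z=x_1+y_1$,
\begin{align*}
\int_0^\infty\beta&=\frac14\int_{|z|>|r_1|}\big(\Phi(\bar r)^2\mp\Phi(r)\Phi(\bar r)\big)\big(V(r)-V(\bar r)\big)\dd z\dd r\\
&=\frac14\int_{\BR^d}V(r)\int_\BR\Big(\Phi(\bar r)^2\mp\Phi(r)\Phi(\bar r)-\chi_{|z|<|r_1|}\big(\Phi(\bar r)\mp\Phi(r)\big)^2\Big)\dd z\dd r .
\end{align*}
For the second line we exchanged $r_1$ and $z$ in the term with $V(\bar r)$. The $z$-integral of the last summand is $O(|r|)$, and that of the first is $O(L^{3-d})$ uniformly in $r$. For the middle one, with $r'=(r_2,\dots,r_d)$,
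\[
\int_\BR\Phi(\bar r)\dd z=\frac1{a(2\pi)^{d-1}}\int_{\BR^{d-1}}\ell(p^2-1)\widehat F(|p|)e^{ip\cdot r'}\dd p .
\]
This is uniformly bounded, because $|\widehat F(k)|\lesssim\min\{1,k^{-1/2}\int|V||r|^{-1/2}\}$ for $d=3$, and $\widehat F$ is bounded for $d=2$.

For $d=3$ the last expression converges to $\pi J_0(|r'|)$, whose average over the sphere of radius $|r|$ is $\pi j(r)$. Dominated convergence gives \eqref{betalimit}. For $d=2$ only the first summand matters. By \eqref{Phiasy}, for fixed $r_2$,
\[
\int_\BR\Phi(\bar r)^2\dd z=\frac2\pi\int_1^{1/T}\Big(1-\frac{\ln z}L\Big)^2\frac{\mathrm{d}z}z+o(L)=\frac{2L}{3\pi}+o(L).
\]
This gives \eqref{betalimit} with $m_2=1/(6\pi)$ and completes the proof of Lemma~\ref{lea:trial}.\qed

\section{Weak coupling asymptotics}\label{sec:asy}
We now prove Lemma~\ref{lea:key}.

\subsection{Lower bound on $a_T^\Omega$}
Fix a real $\phi_0\in H^1(\Omega)$ with $\norm{\phi_0}=1$. Put $\eps=\Lambda T^2$ and $\phi(x)=\eps^{d/2}\phi_0(\eps x)$. Then $\norm\phi=1$,
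\[
T^{-2}\norm{\nabla\phi}^2=\Lambda^2T^2\norm{\nabla\phi_0}^2,\qquad \Lambda\norm\phi_\p^2=\Lambda^2T^2\norm{\phi_0}_\p^2 .
\]
Fix $n$. Since $\Omega$ is convex and $f_n$ is radial,
\[
\iint_{\Omega\times\Omega}|f_n(x-y)|^2\phi_-^2\le\int|f_n(z)|^2\norm{z\cdot\nabla\phi}^2\dd z=\frac1d\norm{rf_n}^2\norm{\nabla\phi}^2 .
\]
By \eqref{diffsharp} and scaling,
\[
T\iint|f_n^\#|^2\phi_-^2\lesssim\Lambda^2T^2\int_\Omega\phi_0^*(y)^2\,T^3\int_{T|r|\ge d_1(y)/(\Lambda T)}r^2|f_n|^2\dd r\dd y .
\]
This is $o(\Lambda^2T^2)$ by Lemma~\ref{lea:fn}(iii) and dominated convergence. Large $n$ are controlled by \eqref{diff} and Lemma~\ref{lea:fn}(i). Therefore $\sum_n\CE_n(\phi)\le(e_\mu b\kappa\norm{\nabla\phi_0}^2+o(1))\Lambda^2T^2$.

Let $s\in\BR$, $a_s=a+s\Lambda^2T^2$, $Q_s=a_sJ-A$ and $U=U_\phi$. By Lemma~\ref{lea:trial} we have $\br{U,JU}\to b$, $\norm{Q_sU}^2\lesssim\Lambda^2T^2\ln L$, and
\[
\br{U,Q_sU}\le b\Lambda^2T^2\Big(s+e_\mu\big(\kappa\norm{\nabla\phi_0}^2-\gamma\norm{\phi_0}_\p^2\big)+o(1)\Big).
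\]
The symmetric function $\xi=B^{1/2}wU$ satisfies
\[
\br{\xi,(a_s-B^{1/2}VB^{1/2})\xi}=a_s\br{U,AU}-\br{AU,JAU}=a_s\br{U,Q_sU}-\br{Q_sU,JQ_sU}.
\]
The last term is $o(a_s\Lambda^2T^2)$. If $s<e_\mu c_\Omega\gamma_+^2/\kappa$, then by \eqref{robin} we can choose $\phi_0$ such that this expression is negative for small $T$. Hence $a_T^\Omega>a+s\Lambda^2T^2$.

\subsection{Upper bound on $a_T^\Omega$}\label{sec:upper}
We may assume that $\delta=a_T^\Omega-a$ is positive. By Lemma~\ref{lea:apriori}, $\delta\lesssim1$, and there is a real symmetric $u$ with
\begin{equation}\label{approx}
\norm u=1,\qquad \norm{(Q+\delta J)u}\le T^3 .
\end{equation}
Define $\psi\in L^2(\Omega)$ by $Pu=\Psi\otimes\psi$. Let $0<\kappa'<\kappa$. By Lemma~\ref{lea:fn}(iii) we can fix $N$ and $K$ such that, for small $T$,
\begin{equation}\label{NK}
\frac{2T^3}d\sum_{n\le N}\int_{K^{-1}\le T|r|\le K}r^2|f_n|^2\dd r\ge e_\mu b\kappa' .
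\end{equation}
Put
\[
\CE=\sum_{n\le N}\CE_n(\psi),\qquad M^2=\CE+\delta+\Lambda^2T^2,\qquad \Omega(s)=\Omega+sv/T .
\]
For $s\ge0$, $\Omega(s)$ is the part of $\Omega$ where $d_1>s/T$. Since $\CE_n(\psi)\lesssim T\norm{f_n}^2\norm\psi^2\lesssim1$, we have $M\lesssim1$.

\paragraph{Step 1: Approximation by a trial state.}
Let $\eps\in(0,1/2)$ be independent of $T$; it is chosen below. By Lemmas~\ref{lea:fn}(ii) and~\ref{lea:tau}(i), $|f_0^\#(x,y)|^2\lesssim(T/\eps)^{d-1}$ for $y\in\Omega(\eps)$. By Lemma~\ref{lea:fn}(ii) again, there is a $c_\eps\in(0,\eps/4)$ such that, for small $T$,
\[
|f_0^\Omega(y+z,y)|^2\ge T^{d-1}\qquad\text{for }y\in\Omega(\eps)\text{ and }c_\eps\le T|z|\le2c_\eps .
\]
Let $\eta$ be a smooth probability density supported in $c_\eps\le|z|\le2c_\eps$. On $\Omega(\eps)$ put $\psi_1(y)=\int\eta(z)\psi(y+z/T)\dd z$. Since $\int\nabla\eta=0$, the Schwarz inequality gives
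\[
\norm{\psi_1-\psi}_{L^2(\Omega(\eps))}^2+T^{-2}\norm{\nabla\psi_1}^2_{L^2(\Omega(\eps))}\le C_\eps\CE_0(\psi).
\]
Define $\phi(y)=\psi_1(y+\eps v/T)$ for $y\in\Omega$. Then
\[
\norm\phi\le\norm\psi,\qquad \norm\phi_T+\norm{\phi-\psi}_{L^2(\Omega(\eps))}\le C_\eps M .
\]

Let $u'=u-U_\phi$ and $Z=\norm{u'}+\norm{Qu'}$. By \eqref{approx}, Lemma~\ref{lea:trial}(ii) and $\delta\lesssim\delta^{1/2}$, we have $\norm{Qu'}\le C_\eps(\ln L)^{1/2}M$. Moreover,
\begin{equation}\label{Pu}
Pu'=\Psi\otimes(\psi-\phi)-P(U_\phi-\Psi\otimes\phi),
\end{equation}
and the restriction of this function to $y\in\Omega(\eps)$ has norm at most $C_\eps M$. The first two bounds in \eqref{apriori} control the rest of $u'$:
\[
\norm{u'}\le C_\eps M+CZ\big(L^{-1}+1/\ln(1/\eps)\big),
\]
with $C$ independent of $\eps$. We fix $\eps$ so small that $C/\ln(1/\eps)\le1/4$. It follows that
\begin{equation}\label{Z}
Z\lesssim(\ln L)^{1/2}M .
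\end{equation}
By \eqref{apriori} and Lemma~\ref{lea:trial}(i), $\norm{P^\perp u}=o(M)$. In particular, $\norm\psi\to\norm{\Psi_0}^{-1}$ and $\br{u,Ju}=b\norm\psi^2+o(1)$.

\paragraph{Step 2: The energy inequality.}
On $\Omega\times\Omega$ we have
\[
wu=F^\Omega\psi(y)+Y',\qquad Y'=wP^\perp u-F^\#\psi(y).
\]
The second bound in \eqref{apriori} with $s=L$ gives $\norm{\br{d_1(y)}^{-1}u'}\lesssim Z/L$. By \eqref{slices}, $\norm{\br{d_1}^{-1}\phi}\lesssim\Lambda^{-1/2}M$. With \eqref{Pu} we get $\norm{\br{d_1}^{-1}\psi}=o(M)$, and \eqref{Fsharp} shows that $\norm{Y'}_*=o(M)$.

For $n\le N$, Lemma~\ref{lea:op}(i) now implies that $g_n(h_x)wu$ equals $f_n^\Omega\psi(y)$ up to an error of norm $o(T^{-1/2}M)$. As $u$ is symmetric, $g_n(h_y)wu$ is obtained by exchanging $x$ and $y$. Hence
\[
\br{u,wD_\le wu}\ge\CE-o(M^2).
\]
On the other hand, by Lemma~\ref{lea:trial}(ii) and (iv), \eqref{apriori} and \eqref{Z},
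\[
\br{u,Q'u}=\br{U_\phi,Q'U_\phi}+2\br{u',Q'U_\phi}+\br{u',Q'u'}\ge-e_\mu b\gamma_+\Lambda\norm\phi_\p^2-o(M^2).
\]
Since $\br{u,(Q'+wD_\le w+\delta J)u}\le T^3=o(M^2)$, we arrive at
\begin{equation}\label{energy}
b\delta\norm\psi^2+\CE\le e_\mu b\gamma_+\Lambda\norm\phi_\p^2+o(M^2).
\end{equation}
By \eqref{trace}, $\Lambda\norm\phi_\p^2\lesssim\Lambda TM$. So \eqref{energy} implies $M\lesssim\Lambda T$, which is the correct order of magnitude.

\paragraph{Step 3: The sharp constant.}
Let $\eta_1$ be a smooth probability density with compact support in $\Omega+2v$. Define $\phi_1(y)=\int\eta_1(z)\phi(y+Lz/T)\dd z$ for $y\in\Omega(-L)$. With norms taken on $\Omega$ unless indicated,
\[
\norm{\phi_1}\le\norm\psi,\qquad \norm{\nabla\phi_1}\lesssim TM,\qquad \norm{\phi_1-\phi}\lesssim LM,\qquad \norm{\nabla^2\phi_1}_{L^2(\Omega(-L))}\lesssim T^2M/L .
\]
By \eqref{trace}, $\norm{\phi_1-\phi}_\p^2\lesssim LTM^2$. So we may replace $\phi$ by $\phi_1$ in \eqref{energy}.

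The function $\phi_1$ is an average of translates of $\psi$ by vectors in $\Omega(L)$. For $|z|\le K/T$, Taylor's formula and Minkowski's inequality therefore give
\[
\norm{z\cdot\nabla\phi_1}\le\norm{\psi(\cdot+z)-\psi}_{L^2(\Omega(L))}+O(M/L).
\]
We square this, multiply by $2T\sum_{n\le N}|f_n(z)|^2$ and integrate over $K^{-1}\le T|z|\le K$. This weight has bounded mass. For such $z$ and $y\in\Omega(L)$, Lemma~\ref{lea:fn}(ii) gives $|f_n^\Omega(y+z,y)|=(1+o(1))|f_n(z)|$. With \eqref{NK} we obtain
\[
e_\mu b\kappa'T^{-2}\norm{\nabla\phi_1}^2\le\CE+o(M^2).
\]
Combining this with \eqref{energy} and \eqref{trace},
\begin{align*}
\delta\norm\psi^2&\le e_\mu\Big(2\sqrt{c_\Omega}\,\gamma_+\Lambda\norm\psi\norm{\nabla\phi_1}-\kappa'T^{-2}\norm{\nabla\phi_1}^2\Big)+o(\Lambda^2T^2)\\
&\le\big(e_\mu c_\Omega\gamma_+^2/\kappa'+o(1)\big)\Lambda^2T^2\norm\psi^2 .
\end{align*}
Since $\kappa'<\kappa$ was arbitrary, Lemma~\ref{lea:key} follows.\qed

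\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}
By Corollary~\ref{cor}, only the first statement needs a proof. Let $\mathcal M(R)$ be $4R$ times the average of $m_3$ over $|r|=R$, and put $k(\rho)=\ln\big|\frac{\rho+R}{\rho-R}\big|$. On the sphere, $r_1$ is uniformly distributed in $[-R,R]$, and $\rho=|\bar r|$ satisfies $\rho^2=R^2+z^2-r_1^2$. Integrating out $r_1$ shows that the average of $\int_\BR f(|\bar r|)\dd z$ is $R^{-1}\int_0^\infty\rho\,k(\rho)f(\rho)\dd\rho$. The condition $|z|<|r_1|$ means $\rho<R$. Thus
\begin{equation}\label{M1}
\mathcal M(R)=\int_0^\infty\rho\,k\,j^2\dd\rho-\int_0^R\rho\,k\,(j(\rho)-j(R))^2\dd\rho-\pi Rj(R)^2 .
\end{equation}
We use the elementary integrals
\begin{equation}\label{elem}
\int_0^\infty k(\rho)\sin(s\rho)\dd\rho=\frac{\pi\sin(sR)}s,\qquad \int_0^R\rho\,k\dd\rho=R^2,\qquad \int_R^\infty\frac k\rho\dd\rho=\frac{\pi^2}4 .
\end{equation}

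\paragraph{Case $R\le\pi/2$:}
Integrating the first identity over $0<s<2$ gives
\[
\int_0^\infty\rho\,k\,j^2\dd\rho=\frac\pi2\int_0^{2R}j=\frac\pi2\Big(\int_0^Rj^2+Rj(R)^2\Big).
\]
Therefore
\[
\mathcal M(R)=\int_0^R(j(\rho)-j(R))\Big[\frac\pi2(j(\rho)+j(R))-\rho\,k(\rho)(j(\rho)-j(R))\Big]\dd\rho .
\]
For $\rho<R$ we have $0<j(\rho)-j(R)\le(R^2-\rho^2)/6$ and $k(\rho)\le\frac{R+\rho}{e(R-\rho)}$. So the second term in the square bracket is at most $2R^3/(3e)<1$. The first is at least $\pi j(\pi/2)=2$. Hence $\mathcal M(R)>0$.

\paragraph{Case $R\ge\pi/2$:}
Expanding the square in \eqref{M1} and using \eqref{elem} gives
\[
\mathcal M(R)=\frac{\pi^2}8-\int_1^\infty\ln\frac{t+1}{t-1}\Big(\frac{\cos2Rt}{2t}+2\sin R\,\sin Rt\Big)\dd t-\Big(1-\frac\pi R\Big)\sin^2R .
\]
We move the contour to $t=1+iy$, $y>0$. There the logarithm equals $\alpha_1-i\alpha_2$, with $\alpha_1=\frac12\ln(1+4/y^2)$ and $\alpha_2=\arctan(2/y)$. Put $\alpha_3=(\alpha_2+y\alpha_1)/(1+y^2)$. Since $y\alpha_1\le1$, we have $0\le\alpha_3\le1+\pi/2<2.6$. We obtain
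\begin{equation}\label{M2}
\mathcal M(R)=\Big(\frac{\pi^2}8-I_1\Big)\cos^2R+\Big(\frac{\pi^2}8-1+I_1+I_3\Big)\sin^2R-2I_2\sin R\cos R,
\end{equation}
where
\begin{gather*}
I_1=\frac12\int_0^\infty\alpha_3e^{-2Ry}\dd y,\qquad I_3=\int_0^\infty(\pi-2\alpha_2)e^{-Ry}\dd y,\\
I_2=\int_0^\infty\Big(\alpha_1e^{-Ry}-\frac12(\alpha_1-y\alpha_3)e^{-2Ry}\Big)\dd y .
\end{gather*}
All three integrals are non-negative, and $I_1\le0.65/R<1/2$. So both diagonal coefficients in \eqref{M2} are positive, the first exceeds $0.73$, and their product is at least $\frac{\pi^2}8(\frac{\pi^2}8-1)>0.288$. From $\ln(2/y)\le\alpha_1\le\ln(2/y)+y^2/8$ we get, with Euler's constant $\gamma_E$,
\[
I_2\le\frac{3\ln R+2\ln2+3\gamma_E}{4R}+\frac1{3R^2}+\frac1{4R^3}.
\]
The right side decreases for $R\ge\pi$. It is less than $0.57$ at $R=\pi$ and less than $0.53$ at $R=3.5$.

For $\pi/2\le R\le\pi$, the last term in \eqref{M2} is non-negative. For $\pi\le R\le3.5$, we have $0\le\tan R<1/2$, so the last term is at least $-0.57\cos^2R$. For $R\ge3.5$, we have $I_2^2<0.281$, so \eqref{M2} is a positive definite form in $(\cos R,\sin R)$. In each case $\mathcal M(R)>0$.\qed

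\section{Proofs of Auxiliary Lemmas}\label{sec:aux}
\subsection{Proof of Lemma~\ref{lea:tau}}\label{sec:pftau}
\begin{proof}
We use the classical wedge formula of Sommerfeld, Macdonald and Carslaw \cite{Carslaw}, and recall its derivation. Let $x,y\in S_\theta$ have polar angles $\varphi,\varphi'\in(0,\theta)$. Put $\alpha=\pi/\theta$ and $p_t(\rho)=(4\pi t)^{-1}e^{-\rho^2/4t}$. By separation of variables, the heat kernel of $S_\theta$ is $\Sigma(\varphi-\varphi')\mp\Sigma(\varphi+\varphi')$, where
\[
\Sigma(\beta)=\frac{e^{-(x^2+y^2)/4t}}{4\theta t}\sum_{n\in\mathbb Z}I_{|n|\alpha}\Big(\frac{|x||y|}{2t}\Big)e^{in\alpha\beta}
\]
and $I_m$ is the modified Bessel function. Insert Schl\"afli's formula
\[
\pi I_m(z)=\int_0^\pi e^{z\cos s}\cos(ms)\dd s-\sin(m\pi)\int_0^\infty e^{-z\cosh s-ms}\dd s .
\]
The first part is summed by Poisson's formula, and the second is a geometric series. With $\rho_s^2=x^2+y^2+2|x||y|\cosh s$ we get, for almost every $\beta$,
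\[
\Sigma(\beta)=\sum_{k\in\mathbb Z:\,|\beta+2k\theta|<\pi}p_t\big(\big||x|-|y|e^{i(\beta+2k\theta)}\big|\big)-\frac1{2\theta}\sum_\pm\int_0^\infty\frac{p_t(\rho_s)\sin\alpha(\pi\pm\beta)}{\cosh\alpha s-\cos\alpha(\pi\pm\beta)}\dd s .
\]
The term with $\beta=\varphi-\varphi'$ and $k=0$ is $p_t(x-y)$. All other terms together have the form $\int p_t\dd\tau_{x,y}$ with a measure that does not depend on $t$. This defines $\tau_{x,y}$.

By unfolding, the finite sums run over the billiard paths from $y$ to $x$. Each path contributes a point mass at its length, with a factor $\mp1$ per reflection. These lengths have the form $|x-\sigma y|$, with $\sigma$ in a fixed finite set of orthogonal maps. The integrals have bounded total weight, since
\[
\int_0^\infty\frac{|\sin c|}{\cosh\alpha s-\cos c}\dd s\le\theta\qquad\text{for all }c\in\BR,
\]
and they involve only lengths $\rho_s\ge|x|+|y|$. This gives (i). Property (ii) is clear for the point masses. For the integrals it follows from $|x|\dd|x|\le\rho_s\dd\rho_s$ at fixed $s$, $\varphi$ and $y$. For (iii), note that $\rho_s\ge d_2(y)$ if $\theta<\pi$, while the integrals cancel if $\theta=\pi$. A billiard path from $y$ that is shorter than $d_2(y)$ stays in a ball in which $\Omega$ coincides with the half-space of the nearest face.

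For $d=3$ the heat kernel is a product. Each planar length $\rho$ is then replaced by $(\rho^2+(x_3-y_3)^2)^{1/2}$. For $S_\theta\times(0,\infty)$ there is a second copy of all terms, with $x_3+y_3$ in place of $x_3-y_3$ and a factor $\mp1$. Properties (i)--(iii) follow as before.

We have shown (iv) for Gaussians. Their span is dense in the radial $L^1$ functions, by uniqueness of the Laplace transform. Both sides of (iv) define bounded maps from $L^1$ to operators on $L^2(\Omega)$, by (ii) and the Schur test. So (iv) holds in general.
\end{proof}

\subsection{Proof of Lemma~\ref{lea:op}}\label{sec:pfop}
\begin{proof}
By Lemma~\ref{lea:tau}(i) and (ii), $\tw(\cdot,y)^2$ is bounded in $L^1\cap L^t$ uniformly in $y$. So $\tw(2+h_x)^{-1/2}$ is bounded, by the H\"older and Sobolev inequalities. For $E\ge-1$ we have $T\sum_{\omega_n>1}|g_n(E)|^2\lesssim(2+E)^{-1}$. The terms with $\omega_n>1$ in \eqref{matsubara} thus contribute $O(1)$ to all operators in the Lemma, and to their analogues on $\BR^d$.

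Let $\omega=\omega_n\le1$. With a small constant $c>0$ put
\[
\Gamma(x)=|x|^{-(d-1)/2}e^{-c\omega|x|},\qquad \varrho(x)=(\omega d_1(x))^{1/2}.
\]
Extend the kernel $g_n(x,x')$ of $g_n(h)$ by zero. For $x'\in\Omega$ and $x\in\BR^d$,
\begin{equation}\label{gbound}
|g_n(x,x')|+|g_n^0(x-x')|\lesssim\Gamma(x-x'),\qquad |g_n(x,x')-g_n^0(x-x')|\lesssim\Gamma(x-x')e^{-c\varrho(x)^2-c\varrho(x')^2}.
\end{equation}
For $x\in\Omega$ this follows from \eqref{hankel} and Lemma~\ref{lea:tau}(i). For $x\notin\Omega$ it follows from $|x-x'|\ge d_1(x)+d_1(x')$. Scaling by $\omega$ and integrating first parallel to each face shows that
\begin{equation}\label{Gamma}
\sup_{x'\in\BR^d}\int_{\BR^d}\Gamma(x-x')^2\big(1+\varrho(x)^{-1}\big)\dd x\lesssim\omega^{-1}.
\end{equation}

(i) For fixed $y$, the squared Hilbert--Schmidt norm of $\tw(\cdot,y)g_n(h)$ is $O(\omega_n^{-1})$ by \eqref{Gamma}. The other bounds follow by summation, using $D_n\le4T(|g_n(h_x)|^2+|g_n(h_y)|^2)$ and $0\le B,D_>\le\frac12(\ell_x+\ell_y)$.

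(ii) Let $u_2$ be supported in $d_1(y')<s$. The Schwarz inequality gives
\begin{multline*}
\Big(\int|\tw u_1|(x,y)\,\Gamma(x-x')\Gamma(y-y')\,|\tw u_2|(x',y')\Big)^2\\
\le\int|u_1(x,y)|^2\Gamma(y-y')^2\chi_{d_1(y')<s}\tw(x',y')^2\cdot\int|u_2(x',y')|^2\Gamma(x-x')^2\tw(x,y)^2 ,
\end{multline*}
with all integrals over $x,y,x',y'$. By \eqref{Gamma} this is $O(\omega^{-2}\min\{1,(\omega s)^{1/2}\}\norm{u_1}^2\norm{u_2}^2)$. The claim follows from $T\sum_{\omega_n\le1}\omega_n^{-1}\min\{1,(\omega_ns)^{1/4}\}\lesssim\ln s$.

(iii) We first replace the two resolvents in $B$ by the free ones, one at a time. Let $u_1\in L^2(\BR^{2d})$ and $u_2\in L^2(\Omega\times\Omega)$, and put $\tilde u_i(x,y)=e^{-c\varrho(x)^2}|u_i(x,y)|$. By \eqref{gbound}, and up to exchanging the two particles, the matrix element of each difference is bounded by a multiple of
\begin{multline*}
\int(w\tilde u_1)(x,y)\,\Gamma(x-x')\Gamma(y-y')\,(w\tilde u_2)(x',y')\\
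\le\Big(\int\tilde u_1(x,y)^2\frac{\varrho(x)}{\varrho(x')}\Gamma(x-x')^2|V(x'-y')|\Big)^{1/2}\Big(\int\tilde u_2(x',y')^2\frac{\varrho(x')}{\varrho(x)}\Gamma(y-y')^2|V(x-y)|\Big)^{1/2}.
\end{multline*}
By \eqref{Gamma} this is $O(\omega^{-1}\norm{\varrho^{1/2}\tilde u_1}\norm{\varrho^{1/2}\tilde u_2})$. We have
\[
\sup_{s>0}\ T\sum_n\omega_n^{-1}(\omega_ns)^{1/2}e^{-2c\omega_ns}\lesssim1 .
\]
So the Schwarz inequality in $n$ shows that the total error is $O(\norm{u_1}\norm{u_2})$.

It remains to treat the free operator; compare \cite[Section 6]{RS1}. At fixed $q$ it equals $wB_qw$, where $B_q$ is the Fourier multiplier
\[
B_q(p)=\frac{\tanh(E/2T)+\tanh(E'/2T)}{E+E'},\qquad E=p^2-1,\quad E'=(p-q)^2-1 .
\]
We show that $\norm{wB_qw-L_qO}\lesssim1$ uniformly in $q$. The case $q=0$ is the claim about $A_0$. By concavity of $\tanh$ on $(0,\infty)$,
\[
B_q\le\min\big\{(2T)^{-1},\,2(|E|+|E'|)^{-1}\big\}.
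\]
Hence the region $|p|>3$ contributes $O(1)$. So does any part of the multiplier whose $L^1$ norm is $O(1)$.

Let $s=\max\{T,|q|\}$ and $|p|\le3$. The integral of $B_q$ over the shell $||p|-1|\le10s$ is bounded. For $s=T$ this follows from $B_q\le(2T)^{-1}$. For $s=|q|$ use $B_q\le2|E|^{-3/4}|2p\cdot q-q^2|^{-1/4}$, where the last factor has angular integral $O((|p||q|)^{-1/4})$. If $s\ge1/5$, the shell covers everything and $L_q=O(1)$, so we are done.

Otherwise, outside the shell we have $|E-E'|\le7s\le0.7|E|$. There $B_q=|E|^{-1}+O(s|E|^{-2})$, and the error has bounded integral. In the kernel of the main term we replace $e^{ip\cdot(r-r')}$ by $e^{ip\cdot(r-r')/|p|}$. The difference is $O(||p|-1|^{1/2}|r-r'|^{1/2})$, which contributes a bounded Hilbert--Schmidt norm because $\br rV\in L^1$. What is left is $O$ multiplied by
\[
\int_{0<k<3,\ |k-1|>10s}\frac{k^{d-1}}{|k^2-1|}\dd k=\ln\frac1s+O(1).\qedhere
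\]
\end{proof}

\end{document}
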